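\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\numberwithin{equation}{section}

\begin{document}
\title{Metrics of constant curvature with conical singularities, arbitrary monodromy, and $\det\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $\mathsf m$ be a conformal metric of curvature $1$ on a compact Riemann surface of any genus, with any number of conical singularities of any angles. We express the $\zeta$-regularized determinant of its Friedrichs Laplacian through the isomonodromic tau-function attached to the monodromy of the developing map. The formula contains no undetermined constants and holds also in curvature $-1$. It extends the formula of Kalvin and Kokotov, which concerns trivial monodromy and angles $4\pi$. For a sphere with four conical points the tau-function is that of the sixth Painlev\'e equation.

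\section{Introduction}

For flat surfaces with conical singularities the determinant of the Laplacian is known in every genus and for all angles \cite{KoKo,Ko,KaJFA}. In positive curvature much less is known. A conical metric of curvature $1$ on a compact Riemann surface $X$ has the form $\mathsf m=4|df|^2/(1+|f|^2)^2$, where the developing map $f$ is multivalued and its branches differ by rotations of the sphere. Closed formulas for the modified determinant ${\det}'\Delta$ of the Friedrichs Laplacian have been found essentially in two situations.
\begin{itemize}
\item The monodromy of $f$ is trivial. For a meromorphic function with simple critical points and critical values $z_1,\dots,z_M$, Kalvin and Kokotov \cite{KK} proved that
\begin{equation}\label{KK}
{\det}'\Delta=C\,\det\Im\mathbb B\,|\tau_B|^2\prod_{k=1}^M(1+|z_k|^2)^{-1/4}.
\end{equation}
Here $\mathbb B$ is the period matrix, $\tau_B$ is the Bergman tau-function, and the constant $C$ is undetermined. Liou \cite{Liou} recently treated arbitrary ramification. Variants for other metrics on the base and for tori with one angle $4\pi$ are given in \cite{KaJGA,KKtori}.
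\item The surface is a sphere with two conical points \cite{SZ,KaJFA} or with three angles smaller than $2\pi$ \cite{Ka3}, or is obtained from the latter by a Belyi covering \cite{KaBelyi}.
\end{itemize}
In general, Kalvin's anomaly formula \cite{KaJFA} reduces ${\det}'\Delta$ to the Liouville action, an integral of the metric potential over $X$. In \cite{Ka3} the evaluation of this integral is singled out as the obstacle to a closed formula, already for a sphere with four conical points.

The purpose of this paper is to remove all restrictions on the angles and on the monodromy. Let the angle at $P_k$ be $2\pi\theta_k$, put $\beta_k=\theta_k-1$, and write $\mathsf m\sim w_k^2|x_k|^{2\beta_k}|dx_k|^2$ in a local parameter $x_k$ at $P_k$. Let $\cA$ be the area of $\mathsf m$. The simplest new case is the sphere with conical points $0,t,1,\infty$ and generic monodromy, for which we obtain
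\begin{equation}\label{four}
\begin{aligned}
{\det}'\Delta={}&\frac{e^{1/6-4\zeta_R'(-1)}}{2^{4/3}\pi}\,\cA\, e^{\cA/12\pi}
\left(\frac{Y\bigl(\frac{\theta_0}2,\frac{\beta_t}2,\sigma\bigr)\,Y\bigl(\frac{\theta_\infty}2,\frac{\beta_1}2,\sigma\bigr)}{w_0w_\infty}\right)^{1/3}\\
&\times|\tau_{VI}(t)|^{2/3}\prod_{k}e^{-C(\beta_k)}w_k^{-\beta_k^2/6\theta_k}.
\end{aligned}
\end{equation}
Here $\tau_{VI}$ is the Painlev\'e VI tau-function with the monodromy of $f$, and $e^{\pm2\pi i\sigma}$ are the eigenvalues of the monodromy around $0$ and $t$. The function $C(\beta)$ is given in \eqref{Cbeta}, and in terms of the Barnes function $G$
\begin{equation}\label{Y}
Y(\nu,\nu',\nu'')=\frac{\prod_{\pm,\pm}H(\nu\pm\nu'\pm\nu'')}{H(2\nu)H(2\nu')H(2\nu'')},\qquad H(z)=G(1+z)G(1-z).
\end{equation}

Now let $X$ have any genus $g$. Choose integers $d_k\geq-1$ with $\sum d_k=2g-2$ and put $\nu_k=(\beta_k-d_k)/2$. Our main result, Theorem~\ref{main}, states that for every conical metric of curvature $\pm1$
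\begin{equation}\label{mainf}
{\det}'\Delta=\cA\,F\,\Bigl(\frac{\cZ}{Z_0}\Bigr)^{1/3}\prod_k e^{\nu_k/3-C(\beta_k)}\,w_k^{\,d_k/3-\beta_k^2/6\theta_k}.
\end{equation}
The factors $F$ and $Z_0$ do not depend on the metric. They are given in \eqref{F} and \eqref{Z0} through Arakelov invariants and theta functions. The factor $\cZ$ depends only on the pointed surface and on the monodromy data of $f$, taken with exponents $\pm\nu_k$. In curvature $1$ it is the squared modulus of a canonically normalized isomonodromic tau-function. The numbers $w_k$ are in turn expressed through ratios of values of $\cZ$. For generic monodromy $\cZ$ is written in terms of Barnes functions and a Fredholm determinant with hypergeometric kernel (Proposition~\ref{sew}). If the monodromy is reducible, in particular trivial, one can arrange that $\cZ=Z_0=1$, and then the factors $1+|z_k|^2$ of \eqref{KK} come from the $w_k$. The monodromy is the input of \eqref{mainf}, as $f$ is the input of \eqref{KK}; we do not address the question of which monodromies occur.

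The tools have a long history. The functional of Section~\ref{CR} is that of Quillen \cite{Q} and Polyakov and Wiegmann \cite{PW}, and its relation to tau-functions goes back to Palmer \cite{P}. Evaluating it in a triangular gauge is the idea behind the reduction of the WZW model to Liouville theory \cite{AS}; see also \cite{Gaw}, and \cite{EFW} for a counterpart in terms of line bundles. Links between classical conformal blocks and Painlev\'e VI appear in \cite{LLNZ,LN}. Section~\ref{expl} follows the Fredholm representations of Gavrylenko and Lisovyy \cite{GL} and of \cite{DDG}, and the sewing of Szeg\H o kernels \cite{TZ}; for the Barnes factors compare \cite{BK}. Since we need exact normalizations, we prove what we use of these constructions.

\section{Anomaly formula and ${\det}'\Delta$}\label{anom}

We write $d^2x$ for the Lebesgue measure in a local parameter and usually omit it from integrals. Put
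$$
\nabla^2=4\partial_x\partial_{\bar x},\qquad d^c=\bar\partial-\partial,\qquad \cE(u)=\int u\,\nabla^2u\,d^2x,\qquad\sigma_3=\operatorname{diag}(1,-1).
$$
Note that $d^c\log|x|=-i\,d\arg x$.

Let $\mathsf m$ have curvature $K=\pm1$ outside the marked points $P_1,\dots,P_n$. Near $P_k$ there is a \emph{distinguished} local parameter $\xi$ in which
$$
\mathsf m=\frac{4\theta_k^2|\xi|^{2\beta_k}|d\xi|^2}{(1+K|\xi|^{2\theta_k})^2},\qquad\theta_k>0;
$$
see \cite[Sec.~2]{KaJFA}. Thus $w_k=2\theta_k|d\xi/dx_k|^{\theta_k}$ at $P_k$. Regular points ($\theta_k=1$) may be marked too, so integers $d_k\geq -1$ with sum $2g-2$ can always be chosen. By the Gauss--Bonnet theorem $K\cA=4\pi\sum\nu_k$.

Let $\mu$ be the Arakelov probability measure of $X$ (the round one if $g=0$). The Arakelov Green function $\cG$ is defined by $\nabla^2\log\cG(\cdot,P)\,d^2x=2\pi(\delta_P-\mu)$ and $\int\log\cG(\cdot,P)\,\mu=0$. Put $\|dx\|(P)=\lim_{Q\to P}|x(Q)-x(P)|/\cG(Q,P)$. The Arakelov metric $\mathsf m_{Ar}=|dx|^2/\|dx\|^2$ has curvature form $2\pi(2-2g)\mu$.

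We use two published results. The first is Wentworth's formula \cite{W}:
$$
{\det}'\Delta_{Ar}/\cA_{Ar}=e^{(c_g-\delta(X))/6},\qquad c_g=(1-g)c_0-8g\log2\pi,
$$
where $c_0=1-24\zeta_R'(-1)-6\log2\pi-2\log2$ and $\delta(X)$ is the Faltings invariant ($\delta=0$ if $g=0$). The second is Kalvin's formula \cite[Thm~1.1]{KaJFA}. For $\mathsf m=e^{2\Phi}\mathsf m_{Ar}$ with area element $d\cA$ it reads
\begin{equation}\label{Kal}
\begin{aligned}
\log\frac{{\det}'\Delta/\cA}{{\det}'\Delta_{Ar}/\cA_{Ar}}={}&-\frac1{12\pi}\Bigl(K\int\Phi\,d\cA+2\pi(2-2g)\int\Phi\,\mu\Bigr)\\
&+\sum_k\Bigl\{\frac{\beta_k}6\Bigl(\frac{\log w_k}{\theta_k}+\log\|dx_k\|\Bigr)-C(\beta_k)\Bigr\}.
\end{aligned}
\end{equation}
Here $\|dx_k\|$ is taken at $P_k$ and, with $\zeta_B(s;\theta)=\sum_{j,l\geq0}(\theta j+l+1)^{-s}$,
\begin{equation}\label{Cbeta}
C(\beta)=2\zeta_B'(0;\beta+1)-2\zeta_R'(-1)-\frac{\beta^2\log2}{6(\beta+1)}-\frac\beta{12}+\frac12\log(\beta+1).
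\end{equation}

Put $u=\sum d_k\log\cG(\cdot,P_k)$. The metric $e^{2u}\mathsf m_{Ar}$ is flat. Hence it equals $|\omega|^2$, where $\omega$ is a multivalued meromorphic differential with divisor $\sum d_kP_k$ and unimodular multipliers. Write $\mathsf m=e^{2\varphi}|\omega|^2$. Then $\nabla^2\varphi\,d^2x=-K\,d\cA$ outside the marked points, and $\varphi=2\nu_k\log|x_k|+\varphi_k+o(1)$ at $P_k$. Introduce
$$
L=\sum_k\nu_k\varphi_k-\frac K{4\pi}\int\varphi\,d\cA,
$$
which does not change if $\omega$ is multiplied by a constant, and
\begin{equation}\label{F}
F=e^{(c_g-\delta(X))/6}\prod_{k<l}\cG(P_k,P_l)^{-d_kd_l/3}\prod_k\|dx_k\|^{d_k(d_k+2)/6}.
\end{equation}

\begin{lemma}\label{red} We have
$\displaystyle{\det}'\Delta=\cA\,F\,e^{L/3}\prod_ke^{-C(\beta_k)}w_k^{\,d_k/3-\beta_k^2/6\theta_k}$.
\end{lemma}
\begin{proof}
The function $\Phi_0=\Phi-\sum\beta_k\log\cG(\cdot,P_k)$ is continuous, and the measure $\nabla^2\Phi_0\,d^2x+K\,d\cA$ is a multiple of $\mu$. Therefore
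$$
\Phi_0(P_k)-\int\Phi\,\mu=-\frac K{2\pi}\int\log\cG(\cdot,P_k)\,d\cA.
$$
Multiply by $d_k$ and sum over $k$. Since $\Phi=\varphi+u$, the first line on the right of \eqref{Kal} becomes $-\frac K{12\pi}\int\varphi\,d\cA+\frac16\sum d_k\Phi_0(P_k)$, that is,
$$
\frac L3+\frac16\sum_k\bigl(d_k\Phi_0(P_k)-(\beta_k-d_k)\varphi_k\bigr).
$$
It remains to substitute
$$
\begin{aligned}
\Phi_0(P_k)&=\log w_k+(\beta_k+1)\log\|dx_k\|-\sum_{l\ne k}\beta_l\log\cG(P_k,P_l),\\
\varphi_k&=\log w_k+(d_k+1)\log\|dx_k\|-\sum_{l\ne k}d_l\log\cG(P_k,P_l),
\end{aligned}
$$
and to collect terms.
\end{proof}

\section{Determinants of twisted Cauchy--Riemann operators}\label{CR}

Fix a line bundle $\mathcal L$ of degree $g-1$ on $X$ without nonzero holomorphic sections. The operator $\bar\partial$ in $\mathcal L$ has an inverse $\cS$ with kernel $\pi^{-1}S(x,y)$, where $S$ is the Szeg\H o kernel \cite{Fay}:
$$
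S(x,y)=\frac{\vartheta(\mathsf e+\int_y^x\mathbf v)}{\vartheta(\mathsf e)E(x,y)}=\frac1{x-y}+\text{holomorphic}.
$$
Here $\vartheta$ is the Riemann theta function, $E$ is the prime form, $\mathbf v=(v_1,\dots,v_g)$ is the basis of normalized holomorphic differentials, and $\mathsf e\in\mathbb C^g$ represents $\mathcal L$.

Let $\sa\,d\bar x$ be a smooth $(0,1)$-form with values in $\mathfrak{sl}_2(\mathbb C)$. The operator $\cS\sa$ is pseudodifferential of order $-1$, so its third regularized Fredholm determinant \cite{Si} is defined. Put
$$
D(\sa)={\det}_3(1+\cS\sa)\exp\Bigl\{-\frac1{2\pi^2}\,\mathrm{p.v.}\!\iint S(x,y)S(y,x)\tr\bigl(\sa(x)\sa(y)\bigr)\,d^2x\,d^2y\Bigr\}.
$$
This is an entire function of $\sa$, and it vanishes exactly when $\bar\partial+\sa$ is not invertible. For a smooth $\mathfrak{sl}_2(\mathbb C)$-connection $d+A$ with $A=\sfb\,dx+\sa\,d\bar x$, put
\begin{equation}\label{ZA}
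Z(A)=D(\sa)\,\overline{D(\bar\sfb)}\,\exp\Bigl\{\frac1\pi\int\tr(\sa\sfb)\,d^2x\Bigr\},
\end{equation}
where $\bar\sfb$ is the entrywise conjugate. This is an entire function of $A$.

\begin{lemma}\label{var}
Let $D(\sa)\ne0$ and let $\pi^{-1}S_\sa(x,y)$ be the kernel of $(\bar\partial+\sa)^{-1}$. The mean value of $S(x,y)-S_\sa(x,y)$ over the circle $|x-y|=r$ has a limit $\sfb_\sa(y)$ as $r\to0$. Moreover,
$$
\delta\log D(\sa)=-\frac1\pi\int\tr(\sfb_\sa\,\delta\sa),\qquad \partial_{\bar x}\sfb_\sa+[\sa,\sfb_\sa]=\partial_x\sa.
$$
\end{lemma}
\begin{proof}
Locally $\sa=W^{-1}\partial_{\bar x}W$ with a smooth invertible matrix $W$. Hence $S_\sa(x,y)=W(x)^{-1}\bigl(S(x,y)+J(x,y)\bigr)W(y)$ with $J$ holomorphic. This gives $\sfb_\sa=W^{-1}\partial_yW-W^{-1}J(y,y)W$. Thus $\sfb_\sa\,dy+\sa\,d\bar y$ is a gauge transform of the flat connection $-J(y,y)\,dy$, which is the second equality.

Next, $\delta\log\det_3(1+\cS\sa)=\Tr\bigl\{\bigl((\bar\partial+\sa)^{-1}-\cS+\cS\sa\cS\bigr)\delta\sa\bigr\}$. The operator under the trace has order $-3$. Its kernel is continuous, so its diagonal value can be computed by taking mean values over small circles term by term. The mean value of $\int S(x,z)\sa(z)S(z,y)\,d^2z$ tends to $\mathrm{p.v.}\int S(y,z)\sa(z)S(z,y)\,d^2z$. Indeed, this integral is continuous at $x=y$ except for the term
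$$
\sa(y)\int_{|z-y|<\epsilon}\frac{d^2z}{(x-z)(z-y)}=\pi\,\sa(y)\,\frac{\bar x-\bar y}{x-y},
$$
whose mean value and principal value both vanish. So the contribution of $\cS\sa\cS$ cancels the variation of the exponent in the definition of $D$.
\end{proof}

\begin{lemma}\label{rules}
{\rm(i)} $Z(U^{-1}AU+U^{-1}dU)=Z(A)$ for every smooth $U:X\to SL_2(\mathbb C)$.

{\rm(ii)} Let $A=\Theta(\alpha+d^c\psi)$ on an open set $\Omega$, where $\Theta$ is a constant matrix and $\alpha$ is a closed scalar form. Then for every complex-valued $u\in C_c^\infty(\Omega)$
$$
Z(A+\Theta\,d^cu)=Z(A)\exp\Bigl\{\frac{\tr\Theta^2}{2\pi}\bigl(\cE(\psi+u)-\cE(\psi)\bigr)\Bigr\}.
$$

{\rm(iii)} If $\sa$ is upper triangular and $\sfb$ is lower triangular, then $Z(A)=Z(A_{\rm diag})\exp\{\pi^{-1}\int\sa_{12}\sfb_{21}\}$, where $A_{\rm diag}$ is the diagonal part of $A$.
\end{lemma}
\begin{proof}
Under an infinitesimal gauge transformation $\eta$ we have $\delta\sa=\partial_{\bar x}\eta+[\sa,\eta]$ and $\delta\sfb=\partial_x\eta+[\sfb,\eta]$. Lemma~\ref{var} and integration by parts give
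\begin{equation}\label{gauge}
\delta D(\sa)=\frac{D(\sa)}\pi\int\tr(\eta\,\partial_x\sa),\qquad
\delta\overline{D(\bar\sfb)}=\frac{\overline{D(\bar\sfb)}}\pi\int\tr(\eta\,\partial_{\bar x}\sfb).
\end{equation}
This holds also where $D=0$, because the zero set of $D$ is gauge invariant. Since $\delta\int\tr(\sa\sfb)=-\int\tr\eta(\partial_x\sa+\partial_{\bar x}\sfb)$, we get $\delta Z=0$. The gauge group is connected, as $\pi_1$ and $\pi_2$ of $SL_2(\mathbb C)$ vanish. This proves (i).

Along the path $A+t\Theta\,d^cu$, apply \eqref{gauge} to $\sa$ with $\eta=\Theta u$ and to $\sfb$ with $\eta=-\Theta u$. Including the last factor of \eqref{ZA}, we obtain
$$
\frac{dZ}{dt}=\frac{2Z}\pi\int u\tr\Theta(\partial_x\sa-\partial_{\bar x}\sfb)=Z\,\frac{\tr\Theta^2}\pi\int u\,\nabla^2(\psi+tu),
$$
and (ii) follows. Finally, $\det_3$ of a block triangular operator depends only on its diagonal blocks, and for triangular $\sa$ the same is true of $\tr(\sa(x)\sa(y))$. This gives (iii).
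\end{proof}

Let $\alpha$ be a purely imaginary harmonic $1$-form. Let $\hat\alpha$ be the form with zero $a$-periods that differs from $\alpha$ by a holomorphic differential, and put $\varepsilon_j=-\frac1{2\pi i}\oint_{b_j}\hat\alpha$.

\begin{lemma}\label{theta} The number $Z_0=Z(\alpha\sigma_3)$ equals $1$ if $g=0$, and otherwise
\begin{equation}\label{Z0}
Z_0=\Bigl|\frac{\vartheta(\mathsf e+\varepsilon)\vartheta(\mathsf e-\varepsilon)}{\vartheta(\mathsf e)^2}\Bigr|^2\exp\bigl\{-4\pi\langle\Im\varepsilon,(\Im\mathbb B)^{-1}\Im\varepsilon\rangle\bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
The Szeg\H o kernel of $\bar\partial\pm\alpha^{0,1}$ is $\exp(\mp\int_y^x\hat\alpha)$ times the kernel $S$ with $\mathsf e$ replaced by $\mathsf e\pm\varepsilon$. By the Riemann bilinear relations $\frac i{2\pi}\int v_j\wedge\delta\alpha=\delta\varepsilon_j$. Hence Lemma~\ref{var} shows that $D(\alpha^{0,1}\sigma_3)$ is $\vartheta(\mathsf e+\varepsilon)\vartheta(\mathsf e-\varepsilon)/\vartheta(\mathsf e)^2$ times the exponential of a quadratic form in $\alpha$. So the two sides of \eqref{Z0} differ by the exponential of a real quadratic form. Both sides are invariant under adding to $\alpha$ a harmonic form with periods in $2\pi i\mathbb Z$, the left one by Lemma~\ref{rules}(i). Thus the quadratic form is periodic, and therefore zero.
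\end{proof}

\section{Monodromy data and the tau-function}\label{data}

By \emph{monodromy data} $\rho$ we mean a flat $SL_2(\mathbb C)$-bundle over $X\setminus\{P_1,\dots,P_n\}$ together with, near each $P_k$, a parallel traceless endomorphism $\Theta_k$ such that $e^{2\pi i\Theta_k}$ is the local monodromy. The eigenvalues $\pm\nu_k$ of $\Theta_k$ are called the exponents. In this section they may be any complex numbers.

Adding $i\Theta_k\,d\arg x_k$ to the connection makes the local monodromy trivial. Hence near $P_k$ there is a frame, unique up to a constant matrix, in which $\Theta_k$ is constant and the connection form is $\Theta_k\,d^c\log|x_k|$. Extend the bundle to $P_k$ by means of this frame. Replace $\log|x_k|$ by a smooth, possibly complex, function $\psi_k$ that differs from it only in a small disc. In a global unimodular frame we obtain a smooth connection form $A_\psi$ on $X$. Define
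\begin{equation}\label{cZ}
\cZ(\rho)=Z(A_\psi)\exp\Bigl\{-\frac1\pi\sum_k\nu_k^2\,\cE(\psi_k)\Bigr\}.
\end{equation}

\begin{lemma}\label{well}
The number $\cZ(\rho)$ does not depend on the frame or on the $\psi_k$, and it is holomorphic in $\rho$. If $x_k$ is replaced by $x_k'$, it is multiplied by $|dx_k/dx_k'|^{2\nu_k^2}$, the derivative being taken at $P_k$.
\end{lemma}
\begin{proof}
The independence follows from Lemma~\ref{rules}(i),(ii). In a holomorphic family of data, the transition functions between the parallel frames and the frames near the $P_k$ are holomorphic in the parameter. By a partition of unity, a global frame extends holomorphically to nearby values of the parameter. Then $A_\psi$ is holomorphic in the parameter, and so is $\cZ$.

The function $h=\log|x_k'/x_k|$ is harmonic, so the smoothing $\psi_k+h$ of $\log|x'_k|$ gives a gauge equivalent connection. By Green's formula $\cE(\psi_k+h)=\cE(\psi_k)+2\pi h(P_k)$.
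\end{proof}

The conjugate data $\bar\rho$ consist of the conjugate bundle and the endomorphisms $-\bar\Theta_k$. We call $\rho$ \emph{unitary} if the monodromy lies in $SU(2)$ and the $\Theta_k$ are Hermitian. In this case $\bar\rho\cong\rho$, and $\cZ$ is a positive multiple of $|D(\sa)|^2$.

Let $X=\mathbb CP^1$ and $\cZ\ne0$. Then the bundle defined by $\bar\partial+\sa$ is trivial, so $\sa=W^{-1}\partial_{\bar x}W$ globally and $S_\sa(x,y)=W(x)^{-1}W(y)/(x-y)$. The product $\Psi$ of $W$ and a parallel frame is a multivalued holomorphic matrix. Near $P_k$ we have $W=\Phi_ke^{\Theta_k\psi_k}$ with $\Phi_k$ holomorphic and invertible, so $\Psi=\Phi_kx_k^{\Theta_k}$ up to a constant right factor. Thus $\Psi$ solves a Fuchsian system $\Psi'\Psi^{-1}=\sum A_k/(x-t_k)$ with monodromy data $\rho$, where $t_k=x(P_k)$.

\begin{lemma}\label{JMU}
Take $x_k=x-t_k$ (or $1/x$ at infinity) and keep $\rho$ fixed. Wherever $\cZ\neq0$,
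$$
\partial_{t_k}\log\cZ=\sum_{l\ne k}\frac{\tr A_kA_l}{t_k-t_l}.
$$
Hence for unitary data $\cZ$ is a constant multiple of $|\tau|^2$, where $\tau$ is the Jimbo--Miwa--Ueno tau-function \cite{JMU}.
\end{lemma}
\begin{proof}
Let $t_k=0$, omit the index $k$, and take $\psi$ real and radial. Let $\chi$ be a radial function that vanishes in a neighbourhood of the smoothing disc and equals $1$ near the boundary of a larger disc. The shift of the point by $t$ is realized in the larger disc by the form $\Theta\bigl(d^c\psi(x-t)+i\,d(\chi\arg(1-t/x))\bigr)$. So $\delta\sa=\Theta\,\partial_{\bar x}u$, where $u$ contains only the angular harmonics $\pm1$ and equals $-\delta t/x$ near the boundary. By Lemma~\ref{var} the contribution of $\delta\sa$ to $\delta\log\cZ$ is
$$
\frac1\pi\int\tr\bigl((\sfb-\sfb_\sa)\delta\sa\bigr)=-\frac1\pi\int\bigl(4\nu^2\partial_x\psi+\tr\Theta\Phi^{-1}\Phi'\bigr)\partial_{\bar x}u=\tr(\Theta\Phi^{-1}\Phi')(0)\,\delta t.
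$$
In the same way the contribution of $\delta\sfb$ is a multiple of $\delta\bar t$. Finally, $\tr(\Theta\Phi^{-1}\Phi')(0)=\frac12\operatorname{Res}_{0}\tr(\Psi'\Psi^{-1})^2$, which is the stated sum. For the last assertion recall that the Fuchsian system exists outside a divisor \cite{Mal}, whose complement is connected.
\end{proof}

\section{Smoothing of conical singularities}

We return to the metric $\mathsf m=e^{2\varphi}|\omega|^2$ of Section~\ref{anom}. Choose a purely imaginary harmonic form $\alpha$ such that $\tilde\omega=e^{2\int\alpha}\omega$ is single-valued. Then choose $\mathcal L$ so that $Z_0\neq0$; by Lemma~\ref{theta} a generic $\mathcal L$ will do. Outside the marked points consider the connection form
\begin{equation}\label{Cartan}
A=\begin{pmatrix}\alpha+\frac12d^c\varphi&-\frac K2e^\varphi\,\overline{\tilde\omega}\\[2pt] \frac12e^\varphi\,\tilde\omega&-\alpha-\frac12d^c\varphi\end{pmatrix}.
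\end{equation}
Locally $\alpha$ is removed by the gauge transformation $\exp(-\sigma_3\int\alpha)$, and we suppress it in local calculations.

\begin{lemma}\label{frame}
Let $v$ be smooth, let $s_1,s_2$ be holomorphic, and suppose that $R=e^{-2v}|s_1|^2+Ke^{2v}|s_2|^2$ has a smooth logarithm. The gauge transformation
$$
U=R^{-1/2}\begin{pmatrix}e^{-v}s_1&-Ke^{v}\bar s_2\\ e^{v}s_2&e^{-v}\bar s_1\end{pmatrix}
\quad\text{takes }\sigma_3d^cv\text{ to}\quad
\begin{pmatrix}-\frac12d^c\log R&-K\tilde\eta/R\\ \eta/R&\frac12d^c\log R\end{pmatrix},
$$
where $\eta=s_1ds_2-s_2ds_1+4s_1s_2\,\partial v$ and $\tilde\eta=\bar s_1d\bar s_2-\bar s_2d\bar s_1+4\bar s_1\bar s_2\,\bar\partial v$.
\end{lemma}
\begin{proof}
Let $y,\tilde y$ be the columns of $R^{1/2}U$ and let $\mathcal D=d+\sigma_3d^cv$. Then $\mathcal D^{0,1}y=0$ and $\mathcal D^{1,0}\tilde y=0$. Together with $\det U=1$ this gives the diagonal entries. The other two are $\det(y,\mathcal Dy)/R$ and $\det(\mathcal D\tilde y,\tilde y)/R$.
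\end{proof}

Let $f$ be the developing map, so that $\mathsf m=4|df|^2/(1+K|f|^2)^2$. For $v=0$ and $s=(\omega/df)^{1/2}(1,f)$ we get $R=2e^{-\varphi}$ and $\eta=\omega$. Hence $A$ is flat. Its monodromy is that of the vector $(\tilde\omega/df)^{1/2}(1,f)$, which is a lift of the monodromy of $f$ to $SU(2)$ or $SU(1,1)$.

Near $P_k$ we omit the index $k$, take $f=\xi^\theta$, and put $m=d_k+1\geq0$, so that $2\nu=\theta-m$. Write $\omega=h^2\theta\,\xi^{m-1}d\xi$ with $h$ holomorphic and nonvanishing. The choice
\begin{equation}\label{loc}
v=\nu\log|\xi|,\qquad s=h\cdot(1,\xi^m)
\end{equation}
again gives $R=2e^{-\varphi}$ and $\eta=\omega$. So $A$ is gauge equivalent to $\nu\sigma_3\,d^c\log|\xi|$, and this defines $\Theta_k$. It has the eigenvalue $\nu_k$ on the line $f(P_k)\in\mathbb CP^1$ and $-\nu_k$ on the orthogonal line. We call the resulting data $\rho$ the \emph{monodromy data of the metric} and write $\cZ=\cZ(\rho)$.

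\begin{proposition}\label{key} We have $\cZ=Z_0\exp\bigl(L-\sum_k\nu_k\bigr)$. In particular, $\cZ>0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{well} both sides transform in the same way under changes of local parameters, so we use the distinguished ones. Let $\psi(y)$ be a smooth real function equal to $\log|y|$ for $|y|\geq1$, and put $\psi_\epsilon(\xi)=\log\epsilon+\psi(\xi/\epsilon)$. Apply Lemma~\ref{frame} with $v=\nu\psi_\epsilon$ and with $s$ from \eqref{loc}. Since $m\geq0$, the vector $s$ is holomorphic at $\xi=0$. For small $\epsilon$ this takes $A_{\psi_\epsilon}$ to a smooth connection on $X$ that equals \eqref{Cartan} outside the discs $|\xi|\leq\epsilon$ and satisfies the hypothesis of Lemma~\ref{rules}(iii). Its diagonal part is $(\alpha+\frac12d^c\varphi_\epsilon)\sigma_3$, where $\varphi_\epsilon=\log(2/R)$. Lemma~\ref{rules} gives the exact equality
\begin{equation}\label{exact}
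\frac\cZ{Z_0}=\exp\Bigl\{\frac1{4\pi}\cE(\varphi_\epsilon)+\frac1\pi\int\sa_{12}\sfb_{21}-\frac1\pi\sum_k\nu_k^2\,\cE(\psi_\epsilon)\Bigr\}.
\end{equation}
As $\epsilon\to0$, the contribution of the complement of the discs to the exponent tends to $-\frac K{4\pi}\int\varphi\,d\cA-\frac K{4\pi}\cA$. In a disc, with $y=\xi/\epsilon$,
$$
\varphi_\epsilon=\log\frac2{|h|^2}+2\nu\psi_\epsilon-\log\bigl(1+K\epsilon^{2\theta}|y|^{2m}e^{4\nu\psi(y)}\bigr).
$$
The first term is harmonic and equals $\varphi_k$ at the centre. The last term is $O(\epsilon^{2\theta})$ in $C^2(|y|\leq1)$. Therefore the disc contributes
$$
4\pi\nu\varphi_k+4\nu^2\cE(\psi_\epsilon)+O(\epsilon^{2\theta}\log\epsilon)
$$
to $\cE(\varphi_\epsilon)$. The forms $\eta/R$ and $\tilde\eta/R$ are $O(\epsilon^\theta)$ in the coordinate $y$, so the disc contributes $O(\epsilon^{2\theta})$ to $\int\sa_{12}\sfb_{21}$. Let $\epsilon\to0$ and use $K\cA=4\pi\sum\nu_k$.
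\end{proof}

For $d_k\geq0$ let $\cZ^{(k)}$ be the value of \eqref{cZ} on the data obtained from $\rho$ by replacing the exponent $\nu_k$ with $\nu_k+d_k+1$. The eigenlines of $\Theta_k$ are kept.

\begin{proposition}\label{w} We have $\cZ^{(k)}/\cZ=\bigl(Kw_k^2/4\theta_k^2\bigr)^{d_k+1}$.
\end{proposition}
\begin{proof}
Put $\nu'=\nu+m=(\theta+m)/2$. Since $\nu'^2-\nu^2=m\theta$, by Lemma~\ref{well} it suffices to prove that $\cZ^{(k)}=K^m\cZ$ in the distinguished parameter.

The choice $v=\nu'\log|\xi|$, $s=h\cdot(\xi^m,1)$ also gives $R=2e^{-\varphi}$ and $\eta=\omega$, and it corresponds to the new $\Theta_k$. We repeat the previous proof with this choice at $P_k$. Take $\psi(y)=ic$ for $|y|\leq1/2$, where $c$ is real and $e^{4i\nu'c}=K$. In the disc $|\xi|\leq\epsilon$ we now have
$$
\varphi_\epsilon=\log\frac2{|h|^2}+2\nu'\psi_\epsilon-\ell,\qquad \ell=\log\bigl(|\xi|^{2m}+Ke^{4\nu'\psi_\epsilon}\bigr).
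$$
For $|y|\leq1/2$ we have $\ell=4\nu'\log\epsilon+\log(1+|z|^2)$ with $z=\epsilon^{-\theta}y^m$. For $1/2\leq|y|\leq1$ we have $\ell=2m\log|\xi|+O(\epsilon^{2\theta})$ in $C^2$ with respect to $y$. In the limit $z$ covers the sphere $m$ times, and the spherical mean of $\log(1+|z|^2)$ is $1$. Hence, up to errors $o(1)$, the integrals over the disc are
$$
\int\nabla^2\ell=4\pi m,\qquad\int\ell\,\nabla^2\ell=4\pi m(4\nu'\log\epsilon+1),
$$
$$
\int\psi_\epsilon\nabla^2\ell=\int\ell\,\nabla^2\psi_\epsilon=4\pi m(\log\epsilon+ic).
$$
The last one uses Green's formula $\int\log|\xi|\,\nabla^2\psi_\epsilon=2\pi\psi_\epsilon(0)$. Thus the disc contributes
$$
4\pi\nu\varphi_k+4\nu'^2\cE(\psi_\epsilon)+4\pi m-16\pi i\nu'cm+o(1)
$$
to $\cE(\varphi_\epsilon)$. Further, $\sa_{12}\sfb_{21}=-|dz/d\xi|^2(1+|z|^2)^{-2}$ for $|y|\leq1/2$, and the integral of $\sa_{12}\sfb_{21}$ over $1/2\leq|y|\leq1$ is $O(\epsilon^{2\theta})$. So the disc contributes $-\pi m+o(1)$ to $\int\sa_{12}\sfb_{21}$. Altogether the limit of the exponent in \eqref{exact} changes by $m-4i\nu'cm-m$, which gives the factor $K^m$.
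\end{proof}

\section{Explicit calculation of $\cZ$}\label{expl}

\subsection{Sphere with three marked points}

Call a triple of exponents $(\nu,\nu',\nu'')$ \emph{generic} if none of the numbers $2\nu$, $2\nu'$, $2\nu''$, $\nu\pm\nu'\pm\nu''$ is an integer. On a sphere with three marked points such a triple determines the monodromy data up to isomorphism. They are the data of the hypergeometric system, and locally they depend holomorphically on the triple.

\begin{lemma}\label{three}
For generic exponents at $0,1,\infty$ and the local parameters $x$, $1-x$, $1/x$ we have $\cZ=Y(\nu_0,\nu_1,\nu_\infty)$, with $Y$ from \eqref{Y}.
\end{lemma}
\begin{proof}
Consider the metrics of curvature $-1$ with $\theta_0+\theta_1+\theta_\infty<1$, and take $\omega=dx/x$. Then $2\nu_0=\theta_0$, $2\nu_1=\theta_1-1$, $2\nu_\infty=\theta_\infty$, and $\varphi_k=\log w_k$. These exponents are generic. The developing map is a constant multiple of $x^{\theta_0}F_+/F_-$, where
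$$
F_\pm={}_2F_1\Bigl(\frac{1\pm\theta_0-\theta_1+\theta_\infty}2,\frac{1\pm\theta_0-\theta_1-\theta_\infty}2;1\pm\theta_0;x\Bigr).
$$
The constant is fixed by the Gauss connection formula and the requirement that $\mathsf m$ be single-valued at $x=1$. The result is the classical formula (see \cite{ZZ} and \cite[App.~A]{Ka3})
\begin{equation}\label{w3}
w_k^2=\frac4{\gamma(\theta_k)^2}\prod_{\pm,\pm}\gamma\Bigl(\frac{1+\theta_k\pm\theta_j\pm\theta_l}2\Bigr),\qquad\gamma(z)=\frac{\Gamma(z)}{\Gamma(1-z)},
\end{equation}
where $\{k,j,l\}=\{0,1,\infty\}$.

Let a dot denote a derivative with respect to the angles. The explicit form of $f$ allows us to differentiate the expansions of $\varphi$ at the three points. Green's formula for $\varphi$ and $\dot\varphi$ gives
$$
K\int(2\varphi-1)\dot\varphi\,d\cA=4\pi\sum(\dot\nu_k\varphi_k-\nu_k\dot\varphi_k).
$$
Also $2K\int\dot\varphi\,d\cA=K\dot\cA=4\pi\sum\dot\nu_k$. The sum of the two left sides is the derivative of $K\int\varphi\,d\cA$. Hence by Proposition~\ref{key}
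\begin{equation}\label{dZ}
d\log\cZ=2\sum\nu_k\,d\varphi_k-2\sum d\nu_k.
\end{equation}
Let $z$ run over the four numbers $-\nu_1\pm\nu_0\pm\nu_\infty$, and let $r$ run over $2\nu_0,-2\nu_1,2\nu_\infty$. From \eqref{w3} and $\gamma(z)\gamma(1-z)=1$ we obtain
$$
2\sum\nu_k\,d\varphi_k=\sum_zz\,d\log\gamma(z)-\sum_rr\,d\log\gamma(r).
$$
The formula for $G'/G$ gives $z\,d\log\gamma(z)=d\log H(z)+d(z^2-z)$. Moreover, $\sum z^2=\sum r^2$ and $\sum r-\sum z=2\sum\nu_k$. So \eqref{dZ} becomes $d\log\cZ=d\log Y$.

The quotient $\cZ/Y$ is holomorphic on the connected set of generic complex triples and constant on an open set of real ones. Hence it is constant. Both $\cZ$ and $Y$ tend to $1$ as $\Theta_0,\Theta_1,\Theta_\infty\to0$, so the constant is $1$.
\end{proof}

\subsection{Sewing}

Let $2g-2+n>0$. Cut $X\setminus\{P_1,\dots,P_n\}$ into pairs of pants, uniformize thin annuli around the cuts, and attach discs. This presents $X$ as follows. There are $2g-2+n$ spheres $X_v$ with three marked points each. Apart from $P_1,\dots,P_n$, the marked points come in pairs $i,i'$ and are the centres of disjoint coordinate discs $|\zeta_i|\leq1$ that contain no other marked points. One removes the discs $|\zeta_i|\leq|q_i|$ and glues by $\zeta_i\zeta_{i'}=q_i$, where $q_i=q_{i'}$ and $0<|q_i|<1$.

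Glue the spin bundles of the spheres by the rule
\begin{equation}\label{glue}
u_i(\zeta)=\kappa_i\,\zeta^{-1}u_{i'}(q_i/\zeta),\qquad\kappa_i\kappa_{i'}=q_i,
\end{equation}
for sections $u_i(\zeta_i)\sqrt{d\zeta_i}$. For $\kappa_i^2=-q_i$ this is a spin bundle of $X$. Other values of $\kappa_i$ twist it by an arbitrary flat $\mathbb C^*$-bundle that is trivial along the cuts. The cuts span the lattice of $a$-cycles of a canonical basis, so these twists fill the Jacobian. We can therefore choose the $\kappa_i$ so as to obtain $\mathcal L$.

Call data $\rho$ \emph{generic} if the monodromy along each cut can be written in some parallel basis as $e^{2\pi i\Theta_i}$, with $\Theta_i=\nu_i\sigma_3=-\Theta_{i'}$, and the resulting triples of exponents on all the spheres are generic. Let $x$ be a coordinate on $X_v$ taking the values $0,1,\infty$ at the marked points. By Lemmas~\ref{three} and~\ref{well}, the value of \eqref{cZ} for $X_v$ is
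$$
\cZ_v=Y(\nu,\nu',\nu'')\prod_j|d\hat x_j/d\zeta_j|^{2\nu_j^2}\neq0.
$$
Here $j$ runs over the three marked points, $\hat x_j$ is $x$, $1-x$ or $1/x$, and $\zeta_j=x_k$ at $P_k$. Thus $X_v$ carries a solution $\Psi_v$ of a Fuchsian system with three singular points; its entries are Gauss hypergeometric functions up to elementary factors. In the chosen parallel bases write $\Psi_v=\Phi_i(\zeta_i)\zeta_i^{\Theta_i}$, with $\log\zeta_i+\log\zeta_{i'}=\log q_i$. For $i,j$ on the same sphere expand
$$
\Phi_i(\zeta)^{-1}\Phi_j(\zeta')\,S_v(\zeta,\zeta')-\frac{\delta_{ij}}{\zeta-\zeta'}=\sum_{l,m\geq0}N^{ij}_{lm}\,\zeta^l\zeta'^m,
$$
where $S_v$ is the kernel $\sqrt{dx\,dx'}/(x-x')$ written in the parameters $\zeta=\zeta_i$ and $\zeta'=\zeta_j$. For different spheres put $N^{ij}=0$. This defines an operator $N$ in $\bigoplus_i\ell^2\otimes\mathbb C^2$. Define $Q$ by $(Qr)_{i,m}=\kappa_iq_i^{m+\Theta_i}r_{i',m}$. The entries of $N$ and $Q$ decay exponentially, so we can put
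$$
T(\rho)=\det(1-QN)/\det(1-Q_0N_0),
$$
where $Q_0$ and $N_0$ correspond to $\Theta_i=0$ and $\Phi_i=1$.

\begin{proposition}\label{sew}
For generic data
\begin{equation}\label{sewf}
\cZ(\rho)=\prod_v\cZ_v\prod_{\{i,i'\}}|q_i|^{2\nu_i^2}\;T(\rho)\,\overline{T(\bar\rho)},
\end{equation}
and $T(\bar\rho)=T(\rho)$ in the unitary case. For arbitrary data, $\cZ(\rho)$ is a limit of such expressions for generic data with one additional marked point.
\end{proposition}
\begin{proof}
{\bf Step 1.} Let $\sa$ be a smooth form on the union of the spheres that vanishes near the discs $|\zeta_i|\leq1$. It can also be regarded as a form on $X$. Assume that all $D_{X_v}(\sa)\ne0$. Let $S_\sa$ be the corresponding kernel on the union of the spheres, and let $N_\sa$ be the matrix of Taylor coefficients of $S_\sa(\zeta,\zeta')-\delta_{ij}/(\zeta-\zeta')$. We claim that
\begin{equation}\label{step1}
D_X(\sa)=\frac{\det(1-Q_0N_\sa)}{\det(1-Q_0N_0)}\prod_vD_{X_v}(\sa).
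\end{equation}
Let $s_{j,m}(x)$ be the coefficient of $\zeta_j^m$ in $S_\sa(x,\zeta_j)$, and let $s^*_{i,l}(y)$ be the coefficient of $\zeta_i^l$ in $S_\sa(\zeta_i,y)$. Near the point $i$ we have $s_{j,m}=\delta_{ij}\zeta^{-m-1}+\sum_l(N_\sa)^{ij}_{lm}\zeta^l$. Laurent series $u_i=\sum_m(p_{i,m}\zeta^{-m-1}+r_{i,m}\zeta^m)$ satisfy \eqref{glue} if and only if $p=Q_0r$. Hence a null vector $p$ of $1-Q_0N_0$ would give a holomorphic section $\sum s_{j,m}p_{j,m}$ of $\mathcal L\otimes\mathbb C^2$. So the denominator in \eqref{step1} is not zero.

For the same reason, for small $\sa$ and $y$ outside the discs, the kernel on $X$ is
$$
S^X_\sa(x,y)=S_\sa(x,y)+s(x)(1-Q_0N_\sa)^{-1}Q_0\,s^*(y).
$$
The resolvent identity gives $\delta N_\sa=-\pi^{-1}\int s^*\,\delta\sa\,s$. Therefore
$$
\delta\log\det(1-Q_0N_\sa)=\frac1\pi\int\tr\bigl((S_\sa^X-S_\sa)(y,y)\,\delta\sa(y)\bigr).
$$
By Lemma~\ref{var} this equals $\delta\log D_X-\sum\delta\log D_{X_v}$, because the untwisted kernels are scalar and $\tr\delta\sa=0$. This proves \eqref{step1} for $t\sa$ with small $t$, and then for $t=1$ by analytic continuation.

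{\bf Step 2.} Choose a frame in which $A_\psi=\Theta_i\,d^c\log|\zeta_i|$ in a neighbourhood of each annulus $|q_i|\leq|\zeta_i|\leq1$. Let $\psi_i$ be a real smoothing of $\log|\zeta_i|$ that equals $\frac12\log|q_i|$ near the disc $|\zeta_i|\leq1$ and equals $\log|\zeta_i|$ outside a slightly larger disc. On $X$, replace $\log|\zeta_i|$ by $\psi_i$ at one end of the annulus and by $\log|q_i|-\psi_{i'}$ at the other. The new function has
$$
\cE=\cE(\psi_i)+\cE(\psi_{i'})-2\pi\log|q_i|.
$$
The new connection vanishes on the annuli, and on each sphere it is a smoothing of the three-point data. By Lemma~\ref{rules}(ii) and \eqref{step1}, formula \eqref{sewf} will follow once we show that $\det(1-Q_0N_\sa)=\det(1-QN)$.

We may assume that the chosen parallel basis is $\exp\{i\Theta_i(\arg\zeta_i-\frac12\arg q_i)\}$ in our frame; this expression is symmetric in $i,i'$. Then the matrix $W$ of Section~\ref{data} equals $\Phi_iq_i^{\Theta_i/2}$ for $|\zeta_i|\leq1$. Hence $N_\sa=\Lambda^{-1}N\Lambda$ with $\Lambda=\bigoplus q_i^{\Theta_i/2}$. Since $\Lambda Q_0\Lambda^{-1}=Q$, the two determinants agree.

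{\bf Step 3.} For arbitrary data add a marked point $P_0$ with $\Theta_0=0$, which does not change $\cZ$. The fundamental group is now freely generated by $2g$ handle loops and the loops around $P_1,\dots,P_n$. Perturb the matrices of the handle loops and $\Theta_1,\dots,\Theta_n$ arbitrarily, and let $2\pi i\Theta_0$ be the small logarithm of the resulting monodromy at $P_0$. Genericity means that no boundary loop of a pair of pants has trace $\pm2$ and that the monodromy of each pair of pants is irreducible. These are finitely many polynomial conditions of the form $p\neq0$ on $SL_2(\mathbb C)^{2g+n}$. They hold for a faithful representation of the free group in $SU(2)$, hence on a dense set. The exponential map is locally invertible on a dense set, so there are arbitrarily small generic perturbations. Continuity of $\cZ$ (Lemma~\ref{well}) completes the proof.
\end{proof}

\section{Formula for ${\det}'\Delta$}

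Lemma~\ref{red} together with Propositions~\ref{key} and~\ref{w} proves the main result.

\begin{theorem}\label{main}
Let $X$ be a compact Riemann surface of genus $g\geq0$. Let $\mathsf m$ be any conformal metric of curvature $\pm1$ on $X$ with angles $2\pi\theta_k=2\pi(\beta_k+1)>0$ at the marked points $P_1,\dots,P_n$ and no other singularities. Let $d_k\geq-1$ be integers with sum $2g-2$, and put $\nu_k=(\beta_k-d_k)/2$. Then the Friedrichs Laplacian of $\mathsf m$ satisfies
$$
{\det}'\Delta=\cA\,F\,\Bigl(\frac{\cZ}{Z_0}\Bigr)^{1/3}\prod_{k=1}^n e^{\nu_k/3-C(\beta_k)}\,w_k^{\,d_k/3-\beta_k^2/6\theta_k}.
$$
Here $\cA=4\pi|\sum\nu_k|$, the factors $F$ and $Z_0$ are given by \eqref{F} and \eqref{Z0}, and $\cZ$ is the value of \eqref{cZ} on the monodromy data of $\mathsf m$, evaluated in Proposition~\ref{sew}. The bundle $\mathcal L$ is arbitrary subject to $Z_0\ne0$. Moreover, whenever $d_k\geq0$,
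\begin{equation}\label{wk}
w_k=2\theta_k\,\bigl|\cZ^{(k)}/\cZ\bigr|^{1/(2d_k+2)}.
\end{equation}
\end{theorem}

For $g\geq1$ all $d_k$ can be taken nonnegative. For $g=0$ and $n\geq3$ any prescribed $d_k$ can be taken to be zero, and $w_k$ does not depend on this choice. Thus \eqref{wk} applies to every $w_k$, and ${\det}'\Delta$ is expressed entirely through the pointed surface and the monodromy data.

\begin{corollary}
Let $\mathsf m$ have curvature $1$ and conical points $0,t,1,\infty$ on $\mathbb CP^1$, with local parameters $x$, $x-t$, $x-1$, $1/x$. Take the monodromy data with exponents $\theta_0/2,\beta_t/2,\beta_1/2,\theta_\infty/2$. Suppose that the monodromy matrices satisfy $M_0M_t\ne M_tM_0$ and $M_1M_\infty\ne M_\infty M_1$, and let $\tr M_0M_t=2\cos2\pi\sigma$ with $0<\sigma<1/2$. Then \eqref{four} holds, where $\tau_{VI}$ is the tau-function of these data normalized by $\tau_{VI}(t)\sim t^{\sigma^2-\theta_0^2/4-\beta_t^2/4}$ as $t\to0$.
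\end{corollary}
\begin{proof}
Take $\omega=dx/x$, so that $Z_0=1$. We have $\cG(0,\infty)=e^{1/2}$ and $\|dx_k\|=e^{-1/2}$ at $0$ and $\infty$, so $F=e^{c_0/6}$. The data are unitary and generic. By Lemma~\ref{JMU}, $\cZ/|\tau_{VI}|^2$ does not change when $t$ moves with the data fixed. For small $t$ apply Proposition~\ref{sew} to the spheres with coordinates $x$ and $x/t$, with $\zeta_i=2x$, $\zeta_{i'}=2t/x$, and $\kappa_i=\kappa_{i'}=2\sqrt t$. Then $N$ is independent of $t$, $N_0=0$, and $Q=O(|t|^{1/2-\sigma})$ in trace norm, so $T\to1$. Hence
$$
\cZ\sim Y(\nu_0,\nu_t,\sigma)\,Y(\nu_\infty,\nu_1,\sigma)\,|t|^{2(\sigma^2-\nu_0^2-\nu_t^2)},\qquad t\to0,
$$
which identifies the constant.
\end{proof}

A metric of curvature $1$ is called reducible if $f$ can be chosen so that its branches differ by unimodular factors. Then $df/f$ is a meromorphic differential with simple poles, and every conical point is one of its zeros or poles.

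\begin{corollary}\label{reducible}
Let $\mathsf m$ be reducible and let $\sum d_kP_k$ be the divisor of $df/f$. Choose local parameters so that $f=x_k^{\pm\theta_k}$ at the poles of $df/f$ and $f=z_k+x_k^{\theta_k}$ at its zeros. Then
$$
{\det}'\Delta=\cA\,e^{\cA/12\pi}F\prod_ke^{-C(\beta_k)}(2\theta_k)^{d_k/3-\beta_k^2/6\theta_k}\prod_{k:\,d_k>0}(1+|z_k|^2)^{-(\theta_k-1/\theta_k)/6}.
$$
\end{corollary}
\begin{proof}
Take $\omega=df/f$ and $\alpha=0$, so that $Z_0=1$. At the poles $\nu_k=\theta_k/2$ and $w_k=2\theta_k$. At the zeros $d_k=\beta_k$, $\nu_k=0$, and $w_k=2\theta_k/(1+|z_k|^2)$. Lemma~\ref{frame} with $v=\frac12\log|f|$ and $s=(1,1)$ shows that \eqref{Cartan} is gauge equivalent to $\sigma_3d^cv$. The function $v$ is harmonic away from the poles and equals $\pm\nu_k\log|x_k|$ near them, and in this frame $\Theta_k=\pm\nu_k\sigma_3$. Hence $\cZ=1$ by Lemma~\ref{rules}(ii) and \eqref{cZ}.
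\end{proof}

In the setting of \cite{KK} the function $f$ has degree $N$ and $M$ simple critical points. After a rotation we may assume that all $z_k\ne0,\infty$, and Corollary~\ref{reducible} gives
$$
{\det}'\Delta=4\pi N\,e^{N/3-MC(1)}\,2^{M/2-2N/3}\,F\prod_{k=1}^M(1+|z_k|^2)^{-1/4}.
$$
This is \eqref{KK}, with the product $C\det\Im\mathbb B\,|\tau_B|^2$ written out in Arakelov invariants.

\begin{remark}\rm
The constants can be tested on a metric with irreducible monodromy. The quotient of the round sphere by the Klein four-group has three angles $\pi$. Here $\cA=\pi$, all $w_k=1/2$, and $\cZ=Y(\frac14,-\frac14,\frac14)=2^{-1/4}$ by the duplication formula for $G$. Since $C(-\frac12)=\frac1{24}-\zeta_R'(-1)-\frac16\log2$, Theorem~\ref{main} gives $\log{\det}'\Delta=\frac18-\zeta_R'(-1)$.

On the other hand, decomposition into characters shows that the spectral zeta function of the quotient is $(3\zeta_2-\zeta_1)/2$. Here $\zeta_1$ belongs to the round sphere and $\zeta_2$ to its quotient by a half-turn. The known values $-\zeta_1'(0)=\frac12-4\zeta_R'(-1)$ and $-\zeta_2'(0)=\frac14-2\zeta_R'(-1)$ (see \cite{KaJFA}) give the same number.
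\end{remark}

\end{document}
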